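\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\renewcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt\medskip}
\newcommand{\Dorf}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\dev}{\mathfrak{D}}
\newcommand{\jet}{\mathfrak{J}}
\newcommand{\ol}{\mathfrak{ol}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Id}{\mathsf{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\sn}{\sigma_\natural}
\newcommand{\ps}{\pi^\sharp}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}
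\title{Omni-Lie algebroids, a cyclic formula and\\ generalized complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short and elementary proof of the theorem of Lang,
Sheng and Wade which expresses the integrability of a generalized almost
complex structure on an omni-Lie algebroid by four equations. We write the
Nijenhuis torsion as a cyclic sum of Lie derivatives and read the four
equations off from it. The vector bundle may have any rank, and the same
argument proves Crainic's equations for generalized complex manifolds. As an
application, we recover the description of complex Lie algebras as generalized
complex structures on omni-Lie algebras.
\end{abstract}

\section{Introduction}

Generalized complex structures were introduced by Hitchin \cite{Hi} and
developed by Gualtieri \cite{Gu}. Such a structure on a manifold $M$ is an
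endomorphism of $TM\oplus T^*M$ whose blocks are a bivector $\pi$, a
$(1,1)$-tensor $N$ and a $2$-form $\sigma$. Crainic \cite[Proposition 2.2]{Cr}
showed that its integrability amounts to four equations on these blocks; a
coordinate version appears in \cite{LMTZ}. For a vector bundle $E\to M$, the
role of $TM\oplus T^*M$ is played by the omni-Lie algebroid
$\ol(E)=\dev E\oplus\jet E$ of Chen and Liu \cite{CL}, whose pairing takes
values in $E$. Vitagliano and Wade \cite{VW} gave the corresponding equations
when $E$ is a line bundle. The main theorem of Lang, Sheng and Wade
\cite[Theorem 5.4]{LSW} establishes them for every $E$.

\medskip
There are two earlier methods for deriving these equations. The first, used in
\cite{Cr,LSW}, expands the Nijenhuis torsion on three kinds of pairs of
sections. It produces six equations. Two separate computations show that two
of them are redundant, and a further expansion, with twelve terms in
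\cite{LSW}, identifies the last one. The second method is due to Antunes
\cite{An} and is the shortest that we know of. It separates by bidegree an
identity of Grabowski \cite{Gr} in the graded Poisson algebra of the
supermanifold $T^*\Pi A$, where $A$ is a Lie algebroid. This requires the
derived bracket description of $A\oplus A^*$, Grabowski's identity, and a
translation of each iterated bracket back into classical tensors. It is also
formulated for a scalar pairing, so it does not apply to $\ol(E)$ as it stands.

\medskip
Our aim is to prove the theorem of Lang, Sheng and Wade directly from the
definitions, with neither the long computations nor the graded formalism. For
sections $X=a+\alpha$, $Y=b+\beta$, $Z=c+\gamma$ of $\dev E\oplus\jet E$, put
\[
C(X,Y,Z)=\pair{\Lie_a\beta,c}+\pair{\Lie_b\gamma,a}+\pair{\Lie_c\alpha,b}.
\]
We show that the torsion $\T$ of a generalized almost complex structure $\J$ is
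given by
\[
\pair{\T(X,Y),Z}=\cyc C(\J X,\J Y,Z)-C(X,Y,Z).
\]
This one formula replaces all three of the computations in the first method:
\begin{itemize}
\item It is visibly cyclic. Hence mixed pairs of sections never have to be
examined, and the two redundant equations do not arise.
\item The differential of a $2$-form is a cyclic sum of the same kind. Hence
the last equation follows by matching terms, and no Lie derivative is expanded.
\end{itemize}

The ingredients have precedents. The sum $C$ is the expression used by Dorfman
\cite{Do} and Courant \cite{Co} to test the integrability of an isotropic
subbundle of $TM\oplus T^*M$, and Lemma \ref{lem:bracket} is their formula with
the correction term for non-orthogonal sections retained. The total
skew-symmetry of the torsion is well known for Courant algebroids
\cite{Gr,KS}, and it is the reason that only four equations occur in
\cite{An}. Letting $\J$ act on the arguments of the trilinear form
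$\pair{\Dorf{X,Y},Z}$ is the point of view of \cite{ADG}. What we contribute is
the use of $C$ in place of that trilinear form, and the resulting proof.

\medskip
Section 2 fixes the definitions, and Section 3 establishes the cyclic formula.
The main theorem is proved in Section 4. In Section 5, we deduce the
correspondence with complex Lie algebras \cite[Theorem 6.4]{LSW}.

\section{Preliminaries}

Let $E\to M$ be a smooth real vector bundle. The letters $a,b,c$ denote
sections of $\dev E$, the letters $\alpha,\beta,\gamma$ denote sections of
$\jet E$, and $X,Y,Z$ denote sections of the direct sum. The symbol $\cyc$
means the sum over the three cyclic permutations of the arguments.

\subsection{Omni-Lie algebroids}

The sections of the gauge Lie algebroid $\dev E$ are the derivations of
$\Gamma(E)$, with the commutator bracket $[\cdot,\cdot]$. Write $\dd u$ for the
first jet of $u\in\Gamma(E)$. The first jet bundle $\jet E$ is paired with
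$\dev E$ by $\pair{\dd u,a}=a(u)$. This $E$-valued pairing is nondegenerate in
both arguments, so $\jet E$ is a subbundle of $\Hom(\dev E,E)$. The Lie
derivative $\Lie_a\beta\in\Gamma(\jet E)$ is defined by
\begin{equation}\label{eq:Lie}
\pair{\Lie_a\beta,c}=a\pair{\beta,c}-\pair{\beta,[a,c]}.
\end{equation}

\begin{defi}{\rm(\cite{CL})}
The \emph{omni-Lie algebroid} of $E$ is the bundle $\ol(E)=\dev E\oplus\jet E$
with the anchor $\rho(a+\alpha)=a$ and the following pairing and bracket:
\begin{align}
\pair{a+\alpha,b+\beta}&=\pair{\alpha,b}+\pair{\beta,a},\nonumber\\
\Dorf{a+\alpha,b+\beta}&=[a,b]+\Lie_a\beta-\Lie_b\alpha+\dd\pair{\alpha,b}.
\label{eq:bracket}
\end{align}
\end{defi}

Our pairing is twice that of \cite{LSW}, which affects none of the notions
below.

By a \emph{$2$-form} we mean a bundle map $\omega_\natural:\dev E\to\jet E$ for
which $\omega(a,b)=\pair{\omega_\natural a,b}$ is skew-symmetric. Its
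differential is
\[
\dd\omega(a,b,c)=\cyc\big(a\,\omega(b,c)-\omega([a,b],c)\big),
\]
and we write $i_{a\wedge b}\dd\omega=\dd\omega(a,b,\cdot)$. By \eqref{eq:Lie},
$\pair{\Lie_a\omega_\natural b,c}=a\,\omega(b,c)-\omega([c,a],b)$. Therefore
\begin{equation}\label{eq:d}
\dd\omega(a,b,c)=\cyc\pair{\Lie_a\omega_\natural b,c}.
\end{equation}

\subsection{Generalized complex structures}

\begin{defi}{\rm(\cite{LSW})}
A bundle endomorphism $\J$ of $\ol(E)$ with $\J^2=-\Id$ and
$\pair{\J X,\J Y}=\pair{X,Y}$ is a \emph{generalized almost complex structure}.
It is a \emph{generalized complex structure} if its torsion
\[
\T(X,Y)=\Dorf{\J X,\J Y}-\Dorf{X,Y}-\J\big(\Dorf{\J X,Y}+\Dorf{X,\J Y}\big)
\]
vanishes identically.
\end{defi}

Given $\J^2=-\Id$, preserving the pairing is equivalent to the skew-symmetry
$\pair{\J X,Y}=-\pair{X,\J Y}$. Name the blocks of $\J$ by
\begin{equation}\label{eq:J}
\J=\begin{pmatrix}N&\ps\\ \sn&-N^\star\end{pmatrix},\qquad\text{that is,}\qquad
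\J a=Na+\sn a,\quad \J\alpha=\ps\alpha-N^\star\alpha .
\end{equation}
Skew-symmetry says that $\sigma$ is a $2$-form, that
$\pi(\alpha,\beta)=\pair{\ps\alpha,\beta}$ is skew-symmetric, and that
$\pair{N^\star\alpha,a}=\pair{\alpha,Na}$. The two components of $\J^2a=-a$ are
\begin{equation}\label{eq:alg}
N^2+\ps\sn=-\Id,\qquad \sn N=N^\star\sn .
\end{equation}
The second one gives $\sigma(Na,b)=\sigma(a,Nb)$. So
$\sigma_N(a,b)=\sigma(Na,b)$ is a $2$-form, with $(\sigma_N)_\natural=\sn N$.
Finally, set
\begin{align*}
[\alpha,\beta]_\pi&=\Lie_{\ps\alpha}\beta-\Lie_{\ps\beta}\alpha
 -\dd\big(\pi(\alpha,\beta)\big),\\
T(N)(a,b)&=[Na,Nb]-N\big([Na,b]+[a,Nb]\big)+N^2[a,b].
\end{align*}

\section{A cyclic formula for the torsion}

For $X=a+\alpha$, $Y=b+\beta$ and $Z=c+\gamma$, we define, as in the
introduction,
\begin{equation}\label{eq:C}
C(X,Y,Z)=\pair{\Lie_a\beta,c}+\pair{\Lie_b\gamma,a}+\pair{\Lie_c\alpha,b}.
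\end{equation}
Clearly $C(X,Y,Z)=C(Y,Z,X)$.

\begin{lem}\label{lem:bracket}
For all $X,Y,Z\in\Gamma(\ol(E))$, we have
\[
\pair{\Dorf{X,Y},Z}=C(X,Y,Z)-\rho(Y)\pair{X,Z}.
\]
\end{lem}
\pf By \eqref{eq:bracket}, the left side equals
\[
\pair{\Lie_a\beta,c}+\pair{\gamma,[a,b]}
+\big(c\pair{\alpha,b}-\pair{\Lie_b\alpha,c}\big).
\]
By \eqref{eq:Lie}, the second term is $\pair{\Lie_b\gamma,a}-b\pair{\gamma,a}$,
and the term in parentheses is $\pair{\Lie_c\alpha,b}-b\pair{\alpha,c}$. \qed

A special case is the usual Cartan identity for a $2$-form.

\begin{cor}\label{cor:cartan}
Every $2$-form $\sigma$ satisfies
\[
\Dorf{\sn a,b}+\Dorf{a,\sn b}=\sn[a,b]+i_{a\wedge b}\dd\sigma .
\]
In particular, $i_{a\wedge b}\dd\sigma$ is a section of $\jet E$.
\end{cor}
\pf Apply Lemma \ref{lem:bracket} to the pairwise orthogonal sections
$a+\sn a$, $b+\sn b$, $c+\sn c$. The left side is
$\pair{\Dorf{\sn a,b}+\Dorf{a,\sn b},c}-\sigma([a,b],c)$. The right side is
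$\dd\sigma(a,b,c)$ by \eqref{eq:d}. \qed

\begin{pro}\label{pro:cyclic}
The torsion of a generalized almost complex structure $\J$ satisfies
\begin{equation}\label{eq:cyclic}
\pair{\T(X,Y),Z}=\cyc C(\J X,\J Y,Z)-C(X,Y,Z),
\end{equation}
where the sum applies to the first term only. In particular,
$\pair{\T(X,Y),Z}$ is invariant under cyclic permutations of $X,Y,Z$.
\end{pro}
\pf Since $\J$ is skew-symmetric, the left side is
\[
\pair{\Dorf{\J X,\J Y},Z}+\pair{\Dorf{X,\J Y},\J Z}
+\pair{\Dorf{\J X,Y},\J Z}-\pair{\Dorf{X,Y},Z}.
\]
Apply Lemma \ref{lem:bracket} to each term. As $C$ is cyclic, the four values
of $C$ give the right side of \eqref{eq:cyclic}. The four correction terms add
up to
\[
-\rho(\J Y)\big(\pair{\J X,Z}+\pair{X,\J Z}\big)
-\rho(Y)\big(\pair{\J X,\J Z}-\pair{X,Z}\big),
\]
and both parentheses vanish. \qed

\section{Generalized complex structures on omni-Lie algebroids}

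\begin{thm}{\rm(\cite[Theorem 5.4]{LSW})}\label{thm:main}
Let $E$ be any vector bundle, and let $\J$ be a generalized almost complex
structure on $\ol(E)$, written as in \eqref{eq:J}. Then $\J$ is a generalized
complex structure if and only if the following hold for all
$\alpha,\beta\in\Gamma(\jet E)$ and $a,b,c\in\Gamma(\dev E)$:
\begin{itemize}
\item[\rm(i)] $\ps[\alpha,\beta]_\pi=[\ps\alpha,\ps\beta]$;
\item[\rm(ii)] $N^\star[\alpha,\beta]_\pi=\Lie_{\ps\alpha}N^\star\beta
 -\Lie_{\ps\beta}N^\star\alpha-\dd\big(\pi(N^\star\alpha,\beta)\big)$;
\item[\rm(iii)] $T(N)(a,b)=\ps(i_{a\wedge b}\dd\sigma)$;
\item[\rm(iv)] $\dd\sigma(Na,b,c)+\dd\sigma(a,Nb,c)+\dd\sigma(a,b,Nc)
 =\dd\sigma_N(a,b,c)$.
\end{itemize}
\end{thm}

\pf By additivity and nondegeneracy, $\T=0$ if and only if $\pair{\T(X,Y),Z}=0$
whenever each of $X,Y,Z$ is a section of $\dev E$ or of $\jet E$. Two of three
such sections belong to the same summand, and a cyclic permutation moves these
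two into the first two places. By Proposition \ref{pro:cyclic}, $\T=0$ is
therefore equivalent to the vanishing of all $\T(\alpha,\beta)$ and all
$\T(a,b)$. We show that their four components are the four conditions.

First consider $\T(\alpha,\beta)$. Formula \eqref{eq:bracket} gives
$\Dorf{\alpha,\beta}=0$ and
$\Dorf{\J\alpha,\beta}+\Dorf{\alpha,\J\beta}=[\alpha,\beta]_\pi$. Hence
$\T(\alpha,\beta)=\Dorf{\J\alpha,\J\beta}-\J[\alpha,\beta]_\pi$, that is,
\begin{align*}
\T(\alpha,\beta)={}&\big([\ps\alpha,\ps\beta]-\ps[\alpha,\beta]_\pi\big)\\
&+\big(N^\star[\alpha,\beta]_\pi-\Lie_{\ps\alpha}N^\star\beta
+\Lie_{\ps\beta}N^\star\alpha+\dd(\pi(N^\star\alpha,\beta))\big).
\end{align*}
The two lines are the $\dev E$- and $\jet E$-components. Their vanishing is (i)
and (ii).

Next consider the $\dev E$-component of $\T(a,b)$. By definition it equals
\[
[Na,Nb]-[a,b]-N\big([Na,b]+[a,Nb]\big)
-\ps\big(\Dorf{\sn a,b}+\Dorf{a,\sn b}\big).
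\]
By Corollary \ref{cor:cartan} and the relation $-\Id-\ps\sn=N^2$ from
\eqref{eq:alg}, this is $T(N)(a,b)-\ps(i_{a\wedge b}\dd\sigma)$. Its vanishing
is (iii).

Finally, the $\jet E$-component of $\T(a,b)$ is determined by the values
$\pair{\T(a,b),c}$. From \eqref{eq:C} and \eqref{eq:d} we read off
$C(a,b,c)=0$ and
\begin{align*}
C(\J a,\J b,c)&=\pair{\Lie_{Na}\sn b,c}+\pair{\Lie_c\sn a,Nb},\\
\dd\sigma(Na,b,c)&=\pair{\Lie_{Na}\sn b,c}+\pair{\Lie_b\sn c,Na}
+\pair{\Lie_c\sn Na,b}.
\end{align*}
Sum both lines cyclically over $a,b,c$. The first terms agree, and the second
terms are cyclic permutations of each other. The remaining term sums to
$\dd\sigma_N(a,b,c)$, by \eqref{eq:d} with $\omega=\sigma_N$. Thus
\eqref{eq:cyclic} becomes
\[
\pair{\T(a,b),c}=\cyc\dd\sigma(Na,b,c)-\dd\sigma_N(a,b,c),
\]
and its vanishing is (iv). \qed

\begin{rmk}
The proof uses only the defining formulas of Section 2, the skew-symmetry of
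$[\cdot,\cdot]$ and the nondegeneracy of the pairing. It needs neither a Jacobi
identity nor the tensoriality of $\T$. It therefore applies unchanged to
$A\oplus\Hom(A,E)$, where $A$ is a Lie algebroid with a representation on a
vector bundle $E$ of positive rank. For $A=TM$ and $E=M\times\mathbb R$, it
proves Crainic's equations \cite{Cr}.
\end{rmk}

\section{Generalized complex structures on omni-Lie algebras}

When $M$ is a point, $E$ is a vector space $V$, and $\ol(V)=\gl(V)\oplus V$ is
Weinstein's omni-Lie algebra \cite{We}. For $a\in\gl(V)$ and $u\in V$, we then
have $\pair{u,a}=au$, $\Lie_au=au$ and $\dd u=u$.

\begin{thm}{\rm(\cite[Theorem 6.4]{LSW})}
The generalized complex structures on $\ol(V)$ are exactly the maps
\begin{equation}\label{eq:JV}
\J(a+u)=\big(-aD+\pi(u,\cdot)\big)+Du,
\end{equation}
where $\pi$ is a Lie bracket on $V$ and $D\in\gl(V)$ satisfies $D^2=-\Id$ and
$D\pi(u,v)=\pi(u,Dv)$. They thus correspond bijectively to the complex Lie
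algebra structures on $V$.
\end{thm}
\pf Let $\J$ be a generalized almost complex structure. The skew-symmetry of
$\sigma$ reads $b\,\sn(a)=-a\,\sn(b)$. Taking $a=b=\Id$ gives $\sn(\Id)=0$, and
then taking $b=\Id$ gives $\sigma=0$. With $D=-N^\star$, we have
$N(a)u=aN^\star u=-aDu$. So $\J$ has the form \eqref{eq:JV} for some
$\pi\in\Hom(\wedge^2V,V)$. Conversely, every map of this form is
skew-symmetric, and its square is $-\Id$ exactly when
\begin{equation}\label{eq:algV}
D^2=-\Id,\qquad \pi(Du,v)=\pi(u,Dv).
\end{equation}

Assume \eqref{eq:algV} and apply Theorem \ref{thm:main}. Since
$[u,v]_\pi=\pi(u,v)$, condition (i) is the Jacobi identity for $\pi$, and
condition (ii) is $D\pi(u,v)=\pi(u,Dv)$. Condition (iii) always holds: we have
$[Na,b]+[a,Nb]-N[a,b]=bDa-aDb$, and $N$ maps this to $[Na,Nb]$. Condition (iv)
is trivial. Lastly, $D\pi(u,v)=\pi(u,Dv)$ and the skew-symmetry of $\pi$ imply
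the second equation in \eqref{eq:algV}, so every complex Lie algebra structure
occurs. \qed

\end{document}
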